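# Random 3–manifolds contain essential surfaces without triple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, with probability tending to one exponentially fast, a random Heegaard splitting of any fixed genus at least two gives a hyperbolic 3–manifold containing a closed $\pi_1$–injective immersed surface whose only singularities are double curves.

**Keywords:** immersed surfaces, Heegaard splittings, random 3–manifolds

## 1 Introduction

By an *essential surface* we mean a $\pi_1$–injective immersion of a closed, connected, orientable surface of positive genus. Kahn and Markovic [KM] showed that every closed hyperbolic 3–manifold contains one. In general none is embedded, and the next best possibility is that the surface crosses itself only along disjoint double curves. We then say that it has *no triple points*. Whether every closed hyperbolic 3–manifold contains such a surface is an open question; see the problem list [BKR].

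The answer is yes for Haken manifolds. By work of Cooper and Long [CL] and of Li [Li], it is also yes for all but finitely many Dehn fillings of any given one-cusped hyperbolic manifold. Here we answer the question for random 3–manifolds in the sense of Dunfield and Thurston [DT].

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$. Every handlebody $H$ will have its boundary identified with $\Sigma$, and $\mathcal D(H)$ will denote its set of meridians. For $h\in\mathrm{Mod}(\Sigma)$, the handlebody $hH$ has meridians $h\mathcal D(H)$. Let $H_0\cup H_1$ be the genus $g$ splitting of $S^3$.

**Theorem 1.1** *Let $\mu$ be a probability measure on $\mathrm{Mod}(\Sigma)$ whose support is finite and generates $\mathrm{Mod}(\Sigma)$ as a semigroup. Let $w_n$ be a product of $n$ independent elements with law $\mu$, and put $M_n=H_0\cup w_nH_1$.*

*Then, outside an event whose probability is exponentially small in $n$, the manifold $M_n$ is hyperbolic and contains an essential surface of genus at least two with no triple points.*

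The fillings of a fixed cusped manifold have bounded volume, whereas for symmetric $\mu$ the volume of $M_n$ grows linearly [V]. We stress that we do not settle the question for *every* closed hyperbolic 3–manifold.

The theorem comes from a criterion which involves no probability. Write $\tau_\alpha$ for the Dehn twist about $\alpha$, and $\mathcal{PML}$ for the space of projective measured laminations on $\Sigma$.

**Theorem 1.2** *There are pants decompositions $P=\{P_j\}$ and $Q=\{Q_k\}$ of $\Sigma$, nonempty open sets $U,V\subset\mathcal{PML}$, and a constant $K$ with the following property. Suppose that $\mathcal D(H)\subset U$ and $\mathcal D(H')\subset V$, and that*
$$f=\prod_j\tau_{P_j}^{a_j}\prod_k\tau_{Q_k}^{b_k}\qquad\text{with all } |a_j|,|b_k|\ge K.$$

*Then $H\cup fH'$ contains an essential surface with no triple points.*

For fixed $H$ and $H'$ this is a statement about Dehn filling, of the same kind as those in [CL] and [Li]. The new feature is that $K$ does not depend on the handlebodies.

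**Proof of 1.1 from 1.2** Proposition 2.11 provides an $f$ as above such that, outside an exponentially small event, $M_n$ is homeomorphic to some $H\cup fH'$ with $\mathcal D(H)\subset U$ and $\mathcal D(H')\subset V$. By [LMW, Theorem 2], the probability that $M_n$ is not hyperbolic is also exponentially small. Apply 1.2, and note that a closed hyperbolic manifold contains no essential torus. ∎

The plan for 1.2 is as follows. We drill out $P$ and $Q$ and build an embedded surface in the exterior. It consists of parallel copies of one disc in each handlebody, joined through $\Sigma\times I$ by a multicurve. The boundary tori have axes in the dual tree, and the main step is a bound on the overlaps of these axes which is uniform in $H$ and $H'$. The filling is then a small cancellation quotient. We close the surface up with annuli that go halfway round the filling slopes, and show that the result is essential.

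Closing up a surface with long annuli goes back to Freedman and Freedman [FF], and is the construction used in [CLR], [CL] and [Li]. The use of half a relator follows the walls of Wise [W]; see also [MS].

## 2 The proof of 1.2

Put $m=3g-3$. Fix a hyperbolic metric on $\Sigma$, and write $|x|$ for the length of a measured lamination $x$. Multicurves may have parallel components. We write $i(x,P)$ for the vector with entries $i(x,P_j)$. In 2.1–2.4, the letter $C$ stands for positive constants which **do not depend on the handlebodies or on $f$**.

### 2.1 Two pants decompositions

**Lemma 2.1** *There are pants decompositions $P$ and $Q$ for which the matrix $\Omega=(i(P_j,Q_k))$ is triangular with positive diagonal. They have no curve in common, and together they fill $\Sigma$.*

**Proof** Take any $P$. Choose a curve $\beta_k$ which crosses $P_k$ and misses the other $P_j$, and put $Q_k=\tau_{\beta_m}\cdots\tau_{\beta_1}(P_k)$. For $j\le k$ we have $i(P_j,Q_k)=i(P_j,\tau_{\beta_k}P_k)$. This is zero if $j<k$, and is $i(\beta_k,P_k)^2$ if $j=k$.

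An essential simple closed curve which misses $P$ is some $P_k$, and so crosses $Q_k$. This gives the last two assertions. ∎

Fix such $P$ and $Q$, realised as geodesics, and define
$$t(x)=\Omega^{-1}\,i(x,P),\qquad s(y)=(\Omega^{\mathsf T})^{-1}\,i(y,Q).$$
These functions are continuous and homogeneous, and $t(Q)=s(P)=(1,\dots,1)$. The open sets of Theorem 1.2 are the following neighbourhoods of $[Q]$ and $[P]$:
$$U=\Big\{[x]:\ \tfrac12<\frac{|Q|\,t_k(x)}{|x|}<2\ \text{ for all }k\Big\},\qquad V=\Big\{[y]:\ \tfrac12<\frac{|P|\,s_j(y)}{|y|}<2\ \text{ for all }j\Big\}.$$
Every curve in $U$ crosses every $P_j$, and every curve in $V$ crosses every $Q_k$.

The next lemma uses the familiar resolution product of multicurves; see [Luo].

**Lemma 2.2** *For any vectors $s,t$ of positive integers there is a multicurve $z$ with*
$$i(z,P)=\Omega t,\qquad i(z,Q)=\Omega^{\mathsf T}s,\qquad |z|\le\sum s_j|P_j|+\sum t_k|Q_k|.$$

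**Proof** Take $s_j$ parallel copies of each $P_j$ and $t_k$ parallel copies of each $Q_k$. Resolve every crossing so that strands of $Q$ turn left, and call the result $z$.

In an annulus containing the copies of $P_j$, the curves $z$ consist of spanning arcs. Outside these annuli they agree with the copies of $Q$. Thus every component of $z$ meets $P$, and none forms a bigon with it. So $z$ is a multicurve and $i(z,P)=\Omega t$.

The resolution is also described by saying that strands of $P$ turn right, so the same argument computes $i(z,Q)$. The length bound is clear. ∎

### 2.2 A surface in the link exterior

Let $H$, $H'$ and $f$ be as in Theorem 1.2. Choose a meridian $x_0$ of $H$ minimising $\sum_j i(x_0,P_j)$, and a meridian $y_0$ of $H'$ minimising $\sum_k i(y_0,Q_k)$.

Take positive integer multiples $x$ of $x_0$ and $y$ of $y_0$ such that $t(x)$ and $s(y)$ are integral and $|x|\le|y|\le2|x|$. Put $W=|x|$. Lemma 2.2, applied to $s(y)$ and $t(x)$, gives a multicurve $z$ with
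$$i(z,P)=i(x,P),\qquad i(z,Q)=i(y,Q).$$
The definitions of $U$ and $V$ show that, for all $j$ and $k$,
$$|z|\le CW,\qquad W/C\le i(z,P_j)\le CW,\qquad W/C\le i(z,Q_k)\le CW. \tag{1}$$

Fix annular neighbourhoods of the curves of $P$ and $Q$, and a spanning arc in each. Glue $H$ to $\Sigma\times\{0\}$ along the pairs of pants complementary to the $P$–annuli. Glue $H'$ to $\Sigma\times\{1\}$ along those complementary to the $Q$–annuli. This produces a compact orientable manifold
$$N=H\cup(\Sigma\times I)\cup H'.$$

Each component of $\partial N$ is a torus made of two copies of one annulus. On the torus of $P_j$, the two copies of the spanning arc form a curve $\eta_j$. The manifold $H\cup fH'$ is obtained by filling this torus along $\eta_j\pm a_jP_j$ for each $j$, and filling the tori of $Q$ in the same way.

Put $x$ and $z$ in Dehn–Thurston standard position with respect to $P$; see [PH]. They are then in minimal position with $P$. Since $i(x,P)=i(z,P)$, they agree outside the $P$–annuli. Each crosses a given spanning arc as many times as the absolute value of its twist coordinate. That absolute value extends to a continuous homogeneous function on measured laminations, so it is at most $C$ times the length. Do the same for $y$ and $z$ with respect to $Q$.

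We now have a properly embedded surface $F_0\subset N$, possibly one-sided, which is the union of three parts:

- disjoint discs in $H$ with boundary $x$;
- the trace in $\Sigma\times I$ of an isotopy between the two standard positions of $z$;
- disjoint discs in $H'$ with boundary $y$.

The bound on twist coordinates gives
$$\#(\eta_j\cap\partial F_0)\le CW, \tag{2}$$
and likewise on the tori of $Q$.

No $P_j$ is a meridian of $H$, and no $Q_k$ is a meridian of $H'$. By the loop theorem, the gluing pairs of pants are therefore $\pi_1$–injective on both sides. So the universal cover $\tilde N$ is assembled from copies of the universal covers of $H$, $\Sigma\times I$ and $H'$. We use the following names.

- These copies are *blocks*. The copies of $\mathbf H^2\times I$ are *middle blocks*.
- The lifts of the gluing pairs of pants are *panels*.
- The lifts of the annuli making up $\partial N$ are *strips*.
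- The components of the intersection of a block with the preimage $\tilde F_0$ of $F_0$ are *sheets*.

Blocks and panels are the vertices and edges of a tree, the *block tree*. Every panel lies in one middle block and one handlebody block. Every boundary line of a panel is an edge of one strip in each of these two blocks.

**Lemma 2.3** *A sheet meets each panel, and each strip, in at most one arc.*

**Proof** In a middle block this holds because $z$ is in minimal position with $P$ at one end and with $Q$ at the other. By symmetry it remains to consider lifts of one of the discs $D\subset H$.

Let $E$ be a gluing pair of pants in $\partial H$. Since $\partial D$ crosses every $P_j$ essentially, it cuts $E$ into discs. Suppose that a panel over $E$ meets one lift of $D$ in two arcs. Join them by a path in the panel which crosses each arc lying over $\partial D$ at most once. The graph dual to the lifts of $D$ is a tree, so two *consecutive* arcs on this path lie in the same lift $\tilde D$.

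These two arcs are sides of a lift of one of the discs into which $E$ was cut. Hence there is an embedded arc $\omega\subset E$, with interior missing $\partial D$, which joins two different components of $\partial D\cap E$ and lifts to an arc with both ends on $\tilde D$. As $\tilde D$ separates its block, both ends of $\omega$ arrive on the same side of $D$.

Surger $\partial D$ along $\omega$. The two resulting simple closed curves are null-homotopic in $H$, and each meets $P$ fewer times than $\partial D$ does. At least one of them is essential in $\Sigma$, because $\partial D$ is their band sum. By Dehn's lemma it is a meridian, contradicting the choice of $x_0$.

Finally, the arc in which a sheet meets a panel is essential, so its ends lie on different boundary lines. A sheet therefore crosses each such line at most once, and so meets each strip at most once. ∎

**Lemma 2.4** *A component of $\tilde F_0$ meets each block in at most one sheet.*

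**Proof** Otherwise take a shortest chain of sheets joining two different sheets of one block, consecutive members of the chain sharing an arc in a panel. It determines a closed path in the block tree, which must backtrack. So some sheet is attached to its predecessor and its successor along the same panel. By Lemma 2.3 it is attached to both along the same arc. They are therefore equal, and the chain can be shortened. ∎

### 2.3 The dual tree

Let $T$ be the tree dual to $\tilde F_0$. Its edges are the components of $\tilde F_0$, each of length one, and $\pi_1(N)$ acts on it.

The two edges of a strip lie in different panels, since no nontrivial element of a pants group preserves two boundary lines. It follows that the strips of a component $\Pi$ of $\partial\tilde N$ run along a bi-infinite line in the block tree. In particular $\Pi$ is a plane, and $\partial N$ is incompressible.

Each line of $\Pi\cap\tilde F_0$ crosses every strip of $\Pi$. By Lemmas 2.3 and 2.4, different lines belong to different components of $\tilde F_0$. So the components which meet $\Pi$ are the edges of a line $A_\Pi\subset T$.

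The stabiliser of $\Pi$ acts on $A_\Pi$ by translations. The translation length of a peripheral curve is its geometric intersection number with $\partial F_0$. For $P_j$ this is $i(z,P_j)$, and for $Q_k$ it is $i(z,Q_k)$.

We first estimate overlaps inside a single block.

**Lemma 2.5** *(a) At most $CW$ sheets meet two given distinct strips of a block.*

*(b) At most $CW$ sheets of a middle block meet both a given panel in $\mathbf H^2\times\{0\}$ and a given panel in $\mathbf H^2\times\{1\}$.*

**Proof** Consider a middle block first. Its sheets correspond to the geodesic lifts of the components of $z$, counted with multiplicity. We must count the lifts which meet two closed convex sets $Y,Y'\subset\mathbf H^2$. In (a) these sets are distinct geodesics lying over $P\cup Q$. In (b) they are the closures of a component of $\mathbf H^2-\tilde P$ and a component of $\mathbf H^2-\tilde Q$. In both cases $Y\cap Y'$ is compact or empty; in (b) this is because $P$ and $Q$ fill.

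We claim that all geodesics which meet both $Y$ and $Y'$ pass through one ball of radius $C$. If $d(Y,Y')\ge1$, they pass within a universal distance of the point of $Y$ nearest to $Y'$.

The pairs with $d(Y,Y')<1$ fall into finitely many $\pi_1(\Sigma)$–orbits, so we may treat them one at a time. Each of $Y$ and $Y'$ has cocompact stabiliser. Hence the intersection of their unit neighbourhoods is compact modulo the intersection of the stabilisers. The latter group is trivial, for the axis of a nontrivial element would lie in $Y\cap Y'$. So $Y$ and $Y'$ have no common point at infinity, and the claim follows.

A geodesic which meets this ball has length at least two in the concentric ball whose radius is larger by one. The larger ball maps to $\Sigma$ with bounded multiplicity. So at most $C|z|$ lifts of $z$ meet the smaller ball, and (1) gives the bound.

It remains to prove (a) for a handlebody block, say one covering $H$. The free group $\pi_1(H)$ acts on the tree dual to the sheets of the block, with trivial edge stabilisers. Let $h$ and $h'$ generate the stabilisers of the two strips. By Lemma 2.3, the sheets meeting the strips form the axes of $h$ and $h'$. The translation lengths $p$ and $p'$ are at most $CW$ by (1).

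Suppose that the axes share more than $p+p'$ edges. Invert $h'$ if necessary so that both elements translate the common segment in the same direction. Then $hh'$ and $h'h$ agree on its first edge. So $h$ and $h'$ commute, and have a common nontrivial power. As the strips are distinct, this gives an essential map of an annulus into the pair consisting of $H$ and the $P$–annuli.

By the annulus theorem [J, Theorem VIII.13], this pair contains an essential embedded annulus. The annulus is not boundary parallel in $H$, because the $P_j$ are pairwise non-isotopic. An incompressible annulus in a handlebody which is not boundary parallel can be boundary compressed to an essential disc disjoint from it. The boundary of that disc is a meridian missing some $P_j$. This contradicts $\mathcal D(H)\subset U$. ∎

**Proposition 2.6** *If $\Pi$ and $\Pi'$ are distinct components of $\partial\tilde N$, then $A_\Pi\cap A_{\Pi'}$ has length at most $CW$.*

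**Proof** Let $\mathcal F$ be the set of components of $\tilde F_0$ which meet both planes. Each member of $\mathcal F$ meets every strip of $\Pi$ and of $\Pi'$. By Lemma 2.4, it is enough to find a pair of strips or panels as in Lemma 2.5 which is met by every member of $\mathcal F$.

If $\Pi$ and $\Pi'$ have strips in a common block, use those strips.

Otherwise let $X_0,\dots,X_k$, with $k\ge1$, be the shortest path in the block tree from the line of $\Pi$ to the line of $\Pi'$. Let $E_l$ be the panel between $X_{l-1}$ and $X_l$. Let $\sigma$ be the strip of $\Pi$ in $X_0$, and let $E_0$ be a panel adjacent to it. Similarly let $E_{k+1}$ be a panel adjacent to the strip of $\Pi'$ in $X_k$. The panels $E_0,\dots,E_{k+1}$ are distinct, every member of $\mathcal F$ meets them all, and $\sigma$ is not adjacent to $E_1$.

One of $X_0$ and $X_1$ is a middle block. It contains $E_1$ and a second panel $E'$ from our list. If these lie at opposite ends of $\mathbf H^2\times I$, apply 2.5(b).

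If they lie at the same end, then every sheet meeting both crosses the boundary line of $E_1$ which separates $E_1$ from $E'$. This line is an edge of a strip $\sigma'$ of $X_0$. We have $\sigma'\ne\sigma$, because $\sigma'$ is adjacent to $E_1$. Apply 2.5(a) to $\sigma$ and $\sigma'$. ∎

### 2.4 The filling

Only the following properties of $N$ and $T$ are needed from now on.

**Theorem 2.7** *Let $N$ be a compact connected orientable 3–manifold whose boundary is a nonempty union of incompressible tori, and let $M$ be a closed Dehn filling of $N$. Suppose that $\pi_1(N)$ acts on a simplicial tree $T$, and that there is a number $B$ such that:*

1. *the stabiliser of each component $\Pi$ of $\partial\tilde N$ contains a hyperbolic element of translation length at most $B$, whose axis we call $A_\Pi$;*
2. *$A_\Pi\cap A_{\Pi'}$ has length at most $B$ whenever $\Pi\ne\Pi'$;*
3. *each filling slope has translation length at least $20B$.*

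*Then $M$ contains an essential surface with no triple points.*

**Proof of 1.2 from 2.7** By (1) and Proposition 2.6, the first two conditions hold with $B=CW$. By (1) and (2), the slope $\eta_j\pm a_jP_j$ has translation length at least
$$|a_j|\,W/C-CW.$$
The same estimate, with $b_k$, holds on the tori of $Q$. Since $W$ cancels, the third condition holds as soon as $K$ exceeds a constant independent of $H$ and $H'$. ∎

We turn to 2.7. Subdivide $T$ once, doubling $B$ and all lengths. Orient each edge towards its new vertex. These orientations are invariant, and they alternate along every line.

The stabiliser of $\Pi$ is abelian, so it acts on $A_\Pi$ by translations. Let $R_\Pi$ be its cyclic subgroup generated by the filling slope, and let $n_\Pi\ge20B$ be the translation length of that slope. The groups $R_\Pi$ generate the kernel $\Gamma$ of $\pi_1(N)\to\pi_1(M)$.

We need a form of Greendlinger's lemma for $\Gamma$. Versions for groups acting on trees are known; see [LS, Chapter V] and [LL]. We include a short proof of the one we use.

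**Lemma 2.8** *Let $\Lambda$ be a finite graph in $S^2$ with at least two vertices, one of which is $v_0$. Suppose that each cycle of length one or two has vertices on both sides.*

*Then some vertex other than $v_0$ has valence at most five and lies on no such cycle.*

**Proof** By Euler's formula, a simple planar graph with $q$ vertices has at least $\min(q,3)$ vertices of valence at most five. This settles the case where $\Lambda$ is simple.

Otherwise choose an open disc which misses $v_0$, is bounded by a cycle of length at most two, and is minimal with these properties. It contains a vertex. By minimality, no vertex inside it lies on a cycle of length at most two.

The inside vertices, the edges meeting them, and the one or two vertices of the bounding cycle form a simple planar graph. The count above shows that one of the inside vertices has valence at most five. ∎

**Lemma 2.9** *Every nontrivial $h\in\Gamma$ is hyperbolic, and its axis shares a segment of length at least $n_\Pi-4B$ with some $A_\Pi$.*

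**Proof** Write $h$ as a product of $r$ elements, each lying in some $R_\Pi$, with $r$ minimal. Let $Z$ be a planar surface with boundary circles $c_0,\dots,c_r$. The factorisation gives a homomorphism $\pi_1(Z)\to\pi_1(N)$ sending $c_0$ to $h^{-1}$ and the other boundary circles to the factors. The boundary lines of $\tilde Z$ over $c_1,\dots,c_r$ are then labelled equivariantly by planes $\Pi$.

Choose an equivariant map $\tilde Z\to T$ which takes each line labelled $\Pi$ homeomorphically onto $A_\Pi$. If $h$ is hyperbolic, it should take each line over $c_0$ homeomorphically onto the axis of the corresponding conjugate of $h$. If $h$ is elliptic, it should take each such line to a vertex. Make the map transverse to the midpoints of the edges.

The preimage of the midpoints descends to a compact 1–manifold in $Z$. Discard its closed components. None of the remaining arcs is boundary parallel, since no boundary line of $\tilde Z$ passes over a midpoint twice.

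Keep one arc from each family of parallel arcs, and collapse each $c_i$ to a vertex $v_i$. The resulting graph satisfies the hypothesis of Lemma 2.8. So for some $i\ge1$, the arcs meeting $c_i$ form at most five families, and these lead to distinct circles other than $c_i$. Let $\Pi$ label a line over $c_i$. There are at least $n_\Pi$ arcs meeting $c_i$.

A family of $w$ arcs leading to $c_j$, with $j\ge1$, lifts to a family joining our line to a line with some label $\Pi'$. Then $A_\Pi$ and $A_{\Pi'}$ share $w$ edges. If $\Pi=\Pi'$, cutting $Z$ along one of the arcs merges $c_i$ and $c_j$ into a circle representing an element of $R_\Pi$. This contradicts the minimality of $r$. Hence $\Pi\ne\Pi'$ and $w\le B$.

Since $n_\Pi>5B$, one family must lead to $c_0$, and it has at least $n_\Pi-4B$ arcs. Thus $h$ is hyperbolic, and the axis of a conjugate of $h$ shares that many edges with $A_\Pi$. Translating gives the result for $h$. ∎

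### 2.5 Constructing the closed surface

**Proof of 2.7** Choose an equivariant map $u\colon\tilde N\to T$ which is transverse to the midpoints of the edges and restricts on each $\Pi$ to an affine projection onto $A_\Pi$. The preimage of the midpoints descends to a properly embedded surface $F\subset N$. It is co-oriented by the orientations of the edges.

By the usual compression argument [CS, Section 2.3], we may alter $u$ in the interior so that $F$ is incompressible. Then discard the closed components. Each remaining component is $\pi_1$–injective, and none is a disc because $\partial N$ is incompressible.

Each boundary torus has coordinates $S^1\times\mathbf R/k\mathbf Z$ in which $u$ is induced by the second coordinate and $\partial F$ is $S^1\times\mathbf Z/k\mathbf Z$. The co-orientations of these circles alternate, so $k$ is even. Choose an odd integer $\delta_\Pi$, depending only on the torus, with
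$$|\delta_\Pi-n_\Pi/2|\le1.$$

In the annulus $\mathbf R/k\mathbf Z\times[0,1]$, draw for each even $j$ modulo $k$ a properly immersed arc which lifts to an arc from $(j,0)$ to $(j+\delta_\Pi,0)$. Put these arcs in general position, so that they have only transverse double points. Their products with $S^1$ are immersed annuli. Place them in a collar of the boundary of the filling solid torus.

Each component of $\partial F$ is an end of exactly one annulus. So $F$ and the annuli together form a closed immersed surface with no triple points. It is orientable, since each annulus joins circles with opposite co-orientations. Let $S$ be any component. It is not a sphere, since $F$ contains no discs.

We show that $S$ is $\pi_1$–injective. Absorb the collars into $N$. A homotopically nontrivial loop in $S$ then determines an element $h\in\pi_1(N)$, and we must prove that $h\notin\Gamma$. If the loop is freely homotopic into $F$, then $h$ is nontrivial and elliptic, and Lemma 2.9 applies.

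Otherwise, homotope the loop to cross the annuli as few times as possible. It then consists alternately of spanning arcs of annuli and essential arcs in $F$. An $h$–invariant lift runs through a sequence
$$\dots,\ \tilde F_{j-1},\ \Pi_j,\ \tilde F_j,\ \Pi_{j+1},\ \dots$$
of lifts of components of $F$ and collars of boundary planes. The arc in $\tilde F_j$ joins two different boundary lines. A level set of $u$ meets each boundary plane in at most one line. Hence $\Pi_j\ne\Pi_{j+1}$.

Let $J_j\subset A_{\Pi_j}$ be the segment from $u(\tilde F_{j-1})$ to $u(\tilde F_j)$. Its length is $\delta_{\Pi_j}>3B$. Consecutive segments overlap in length at most $B$. Deleting these overlaps leaves subsegments $J_j'$, each longer than $B$, which join up without backtracking. Their union is a line translated by $h$. So $h$ is hyperbolic, and this line is its axis.

Now take any $\Pi$, and consider the interval in which $A_\Pi$ meets this axis. It meets $J_j'$ in length at most $B$ unless $\Pi=\Pi_j$. If it contains some $J_j'$, then $\Pi=\Pi_j$, and it extends at most $B$ into each neighbouring segment. If it contains no $J'_j$, it lies in two consecutive segments, at most one of which has $\Pi_j=\Pi$. In either case its length is at most
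$$\delta_\Pi+2B\le n_\Pi/2+1+2B<n_\Pi-4B.$$
By Lemma 2.9, $h\notin\Gamma$. ∎

This completes the proof of Theorem 1.2.

### 2.6 Random gluing maps

It remains to prove the proposition used in the introduction. Let $d$ be the metric on the curve complex of $\Sigma$, and fix a curve $c\in\mathcal D(H_0)\cap\mathcal D(H_1)$. We use the following results.

1. A pseudo-Anosov map acts on $\mathcal{PML}$ with north–south dynamics, and its two fixed points are filling and uniquely ergodic. Attracting fixed points are dense. Two pseudo-Anosov maps which share one fixed point share both. See [FLP] and [MP].
2. The curve complex is Gromov hyperbolic [MM1], and the sets $\mathcal D(H)$ are uniformly quasiconvex in it [MM2].
3. Distinct filling uniquely ergodic points of $\mathcal{PML}$ determine distinct points of the Gromov boundary of the curve complex. Curves converging to such a point in $\mathcal{PML}$ converge to the corresponding boundary point [K].
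4. With $\mu$ as in Theorem 1.1, there is a $\lambda>0$ such that the probability that $d(\mathcal D(H_0),w_n\mathcal D(H_1))\le\lambda n$ is exponentially small in $n$. This is proved in [LMW], sharpening [Mah].

**Lemma 2.10** *Let $O\subset\mathcal{PML}$ be nonempty and open, and let $r\ge1$. There are $r$th powers $\phi_1,\phi_2,\phi_3\in\mathrm{Mod}(\Sigma)$ and a number $R$ with this property: if $d(c,\mathcal D(H))\ge R$, then $\phi_i\mathcal D(H)\subset O$ for at least two values of $i$.*

**Proof** Take pseudo-Anosov maps $\theta_1,\theta_2,\theta_3$ with distinct attracting points in $O$. Their repelling points are then distinct. By hyperbolicity and the third fact, the repelling points have neighbourhoods $O_1,O_2,O_3$ such that every geodesic joining curves in two different $O_i$ passes within a fixed distance of $c$.

By quasiconvexity, a disc set which is far enough from $c$ meets at most one $O_i$. Let $\phi_i$ be a power of $\theta_i^r$ which carries the complement of $O_i$ into $O$. ∎

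The next proof sets aside independent choices, most of which are good whatever the rest of the walk does. This device is familiar from the use of Schottky sets in the study of random walks; see [G].

**Proposition 2.11** *Let $\mu$ be as in Theorem 1.1. There is an $f$ as in Theorem 1.2 such that, outside an event of exponentially small probability, $M_n$ is homeomorphic to some $H\cup fH'$ with $\mathcal D(H)\subset U$ and $\mathcal D(H')\subset V$.*

**Proof** For some $r\ge1$, the identity is a product of $r$ elements of the support of $\mu$. Choose $f$ with all its exponents divisible by $r$. Apply Lemma 2.10 to $U$ and to $V$, obtaining elements $\phi_i$ and $\psi_j$ and a common constant $R$.

Each of the nine elements
$$e_{ij}=\phi_i^{-1}f\psi_j$$
is a product of $r$th powers. So it is a word in the support of $\mu$ whose length is divisible by $r$. Padding with the identity, we may give all nine words the same length $L$. Hence, for some $0<\epsilon<1$,
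$$\mu^{*L}=\epsilon\nu+(1-\epsilon)\nu',$$
where $\nu$ is the law of $e_{ij}$ for independent uniform $i,j$, and $\nu'$ is a probability measure.

We may therefore generate $w_n$ in independent stages of $L$ steps, followed by fewer than $L$ remaining steps. At stage $k$ we toss a coin with success probability $\epsilon$, and independently choose $i_k$ and $j_k$ uniformly from $\{1,2,3\}$. The increment is $e_{i_kj_k}$ if the toss succeeds. Otherwise it is an independent sample of $\nu'$.

Call a stage *marked* if its toss succeeds and it lies between steps $n/3$ and $2n/3$. By Hoeffding's inequality, outside an exponentially small event there are at least $\epsilon n/(4L)$ marked stages.

Let $\alpha_k$ be the product of the steps before stage $k$, and $\beta_k$ the product of the steps after it. By the choice of $c$,
$$d(c,\alpha_k^{-1}\mathcal D(H_0))\ge d(\mathcal D(H_0),\alpha_k\mathcal D(H_1)),\qquad d(c,\beta_k\mathcal D(H_1))\ge d(\mathcal D(H_0),\beta_k\mathcal D(H_1)).$$
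For a stage in the middle third, $\alpha_k$ and $\beta_k$ are random walks of at least $n/3$ steps. Apply the fourth fact and sum over these stages. Outside an exponentially small event, both left-hand sides are at least $R$ for every marked stage.

Let $i^*_k$ be the least $i$ with $\phi_i\alpha_k^{-1}\mathcal D(H_0)\not\subset U$, or $1$ if there is none. Define $j^*_k$ in the same way from $\psi_j\beta_k\mathcal D(H_1)$ and $V$.

Condition on the coin tosses. The index $i_k^*$ depends only on earlier stages. Revealing the stages from left to right shows that the events $i_k=i_k^*$ are independent, each of probability $1/3$. Revealing them from right to left shows the same for the events $j_k=j_k^*$. By Hoeffding's inequality again, outside an exponentially small event each of these two coincidences occurs at fewer than half of the marked stages.

Outside all these exceptional events there is thus a marked stage with $i_k\ne i_k^*$ and $j_k\ne j_k^*$. Put
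$$H=\phi_{i_k}\alpha_k^{-1}H_0,\qquad H'=\psi_{j_k}\beta_kH_1.$$
By Lemma 2.10 at most one index fails on each side, so $\mathcal D(H)\subset U$ and $\mathcal D(H')\subset V$. Finally,
$$M_n=H_0\cup\alpha_k\phi_{i_k}^{-1}f\psi_{j_k}\beta_kH_1\cong H\cup fH'.$$
∎

Theorem 1.2 also applies to high powers of a generic pseudo-Anosov gluing map.

**Corollary 2.12** *For each handlebody $H$ there is an open dense set $\mathcal O\subset\mathcal{PML}$ with the following property. Let $H'$ be a handlebody, and let $\theta$ be a pseudo-Anosov map whose attracting point lies in $\mathcal O$ and whose repelling point lies outside the closure of $\mathcal D(H')$.*

*Then $H\cup\theta^nH'$ contains an essential surface with no triple points for all large $n$.*

**Proof** Fix $f$ as in Theorem 1.2. Let $\mathcal O$ be the union of the sets $hfV$ over all $h$ with $h^{-1}\mathcal D(H)\subset U$. If the attracting point lies in $hfV$, then so does $\theta^n\mathcal D(H')$ for large $n$. Apply Theorem 1.2 to $h^{-1}H$ and $f^{-1}h^{-1}\theta^nH'$.

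For density, let $O$ be a nonempty open set. The closure of $\mathcal D(H)$ is nowhere dense [Mas], so we may assume that it misses $O$. Choose a nonempty open $U'\subset U$ which does not contain $fV$. By the first fact, a suitable product $h^{-1}$ of high powers of two pseudo-Anosov maps carries the complement of $O$ into $U'$. Then $h^{-1}\mathcal D(H)\subset U$, and $hfV$ meets $O$. ∎
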